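\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[british]{babel}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ci}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[The explicit height bound for points of rank one]{An elementary proof of the explicit height bound\\ for points of rank one on curves in $E^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Checcoli, Veneziano and Viada bounded explicitly the height of the points of rank one on a curve of genus at least $2$ in $E^N$, where $E$ is an elliptic curve without complex multiplication. We give a short proof of their theorem. It treats all $N$ at once, and it replaces the general Arithmetic B\'ezout Theorem and Zhang's inequality by an elementary lemma on polynomials in two variables. The resulting bound is smaller than the original one, and its constants are linear in $N$.
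\end{abstract}

\maketitle

\section{Introduction}

A curve of genus at least $2$ has finitely many points over any number field. Faltings' proof \cite{Fal83} of this conjecture of Mordell gives no bound for the height of the points, and to list them one needs a bound which is both explicit and small.

The method of Demjanenko \cite{Dem66} and Manin \cite{Man69} is effective when the number of independent morphisms from the curve to an abelian variety exceeds the Mordell--Weil rank of that variety. For an elliptic curve of rank one, Checcoli, Veneziano and Viada \cite{CVV19} obtained a closed formula for the bound, and used it to find the rational points on curves of growing genus. Viada \cite{Via18} and Veneziano and Viada \cite{VV21} extended the result to higher rank and to complex multiplication (CM). The purpose of this article is to prove the main theorem of \cite{CVV19} in a simpler way.

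Let $E$ be the elliptic curve
\[
y^2=x^3+Ax+B,
\]
with $A$ and $B$ algebraic integers. We regard $E^N\subseteq\PP_2^N$ as a subvariety of $\PP_{3^N-1}$ by means of the Segre map. A curve $\Ci\subseteq E^N$ then has a degree $\deg\Ci$ and a normalised height $h_2(\Ci)$, and a point $P\in E^N$ has a N\'eron--Tate height $\hat h(P)$ (see Section~\ref{S:notation}).

\begin{defn}
A point of $E^N$ has \emph{rank at most one} if it lies in an algebraic subgroup of dimension at most one.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{CVV19}}]\label{T:CVV}
Suppose that $E$ has no CM. Let $\Ci\subseteq E^N$ be an irreducible curve of genus at least $2$, and let $P\in\Ci$ have rank at most one. Then
\begin{align*}
\hat h(P)\le{}& 2\cdot3^{N-2}N!\,\deg\Ci\,\bigl(C_1h_2(\Ci)\deg\Ci+C_2(E)(\deg\Ci)^2+C_3(E)+c_1(E)+3^N\bigr)\\
&+3^{N-2}(N-2)!\,h_2(\Ci)+Nc_2(E),
\end{align*}
and for $N=2$
\[
\hat h(P)\le C_1h_2(\Ci)\deg\Ci+C_2(E)(\deg\Ci)^2+C_3(E).
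\]
Here $C_1=72.251$, $C_2(E)=C_1(6.019+4c_1(E))$ and $C_3(E)=4c_2(E)$, with $c_1(E)$ and $c_2(E)$ as in Table~\ref{table}.
\end{thm}

Under the same hypotheses we prove, in Theorem~\ref{T:main}, that
\[
\hat h(P)\le 12N\deg\Ci\,\bigl(h_2(\Ci)+2\gamma(E)\deg\Ci\bigr)
\]
for an explicit $\gamma(E)\le c_1(E)+3$. This gains a factor $3$ when $N=2$. In general it replaces $3^{N-2}N!$ by $N$ and saves one power of $\deg\Ci$.

The proof in \cite{CVV19} starts with $N=2$. One finds small integers $a,b$ for which $aP_1+bP_2$ has small height, and considers the translate through $P$ of the subgroup $aX_1+bX_2=O$. The height of this translate is estimated with Zhang's inequality \cite{Zha95} and Philippon's formula for its essential minimum \cite{Phi12}. The translate is then intersected with $\Ci$ by means of the Arithmetic B\'ezout Theorem \cite{Phi95}. A separate argument, in several cases and with the same tools, reduces $N\ge3$ to $N=2$. The proof in \cite{VV21} also rests on these three results.

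We keep the first and last steps of this scheme: we choose $a,b$ by Diophantine approximation, and at the end we absorb a small multiple of the height of $P$ into the left-hand side. This strategy has its origin in the bounded height theorems of \cite{BMZ99} and \cite{Via03}. In between, we use no auxiliary subvariety, but only the function
\[
f(Q)=x(aQ_1+bQ_2)
\]
on $\Ci$. The Cauchy--Schwarz inequality bounds the height of $f(Q)$ in terms of that of $Q$. We need a bound in the opposite direction, and the main observation is that on a curve \emph{the first bound implies the second}, with explicit constants. Indeed, let $F(f,g)=0$ be the equation linking $f$ to a coordinate $g$. The fibres $g=t$ lie in hyperplanes, so the roots of $F(S,t)$ have controlled height when $t$ has small height. An average over such $t$ turns this into a bound for the roots of $F(s,T)$, for every $s$. The dimension of the ambient space plays no role, so no reduction to $N=2$ is needed.

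Of arithmetic intersection theory only the estimate for a hyperplane section remains, and we derive it from the definition of $h_2(\Ci)$. Apart from textbook facts, the one result that we quote is Silverman's comparison of the Weil and N\'eron--Tate heights, from which the constants of \cite{CVV19} also come.

Sections~\ref{S:notation} and~\ref{S:estimates} collect the definitions and the standard facts. In Section~\ref{S:results} we state the sharper bound and deduce Theorem~\ref{T:CVV} from it. The sharper bound is proved in Section~\ref{S:proof}.

\section{Notation and preliminaries}\label{S:notation}

\subsection{Heights of points and curves}
All varieties and points are defined over $\Qbar$. For a place $v$ of a number field $k$, the absolute value $|\cdot|_v$ extends a usual one on $\Q$, and $\lambda_v=[k_v:\Q_v]/[k:\Q]$. Sums over $v$ with the weights $\lambda_v$ may be computed in any number field containing the numbers involved.

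The Weil height of $t\in\Qbar$ is $h(t)=\sum_v\lambda_v\log\max(1,|t|_v)$, and $h_\infty(t)$ is the archimedean part of this sum. We put $h(\infty)=0$. For $Q\in\PP_m$ we put $h_2(Q)=\sum_v\lambda_v\log\|Q\|_v$, where $\|\cdot\|_v$ is the maximum norm if $v$ is finite and the euclidean norm otherwise.

The N\'eron--Tate height on $E$ is the one attached to the embedding in $\PP_2$, that is, $\hat h(Q)=\frac32\lim_n4^{-n}h(x(2^nQ))$. It is a non-negative quadratic form. For $Q=(Q_1,\dots,Q_N)\in E^N$ we have $\hat h(Q)=\sum_i\hat h(Q_i)$ and
\begin{equation}\label{E:segre}
h_2(Q)=\sum_ih_2(Q_i)\ge\sum_ih(x(Q_i)).
\end{equation}

Let $\Sph$ be the unit sphere of $\C^{m+1}$ with its invariant probability measure, and set
\[
\kappa=-\int_\Sph\log|z_0|=\sum_{i=1}^m\frac1{2i}.
\]
Let $\Phi\ne0$ be homogeneous of degree $d$ in each of $r$ groups of $m+1$ variables. For $v$ finite, $M_v(\Phi)$ is the largest $v$-adic absolute value of a coefficient of $\Phi$. For $v$ archimedean,
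\[
\log M_v(\Phi)=\int_{\Sph^r}\log|\Phi|_v+rd\kappa .
\]
Each $M_v$ is multiplicative (by Gauss's lemma if $v$ is finite), and takes the value $\|Q\|_v$ on the linear form $V\mapsto Q\cdot V$.

The Chow form $\Phi(U,V)$ of an irreducible curve $\Ci\subseteq\PP_m$ has degree $\deg\Ci$ in each of $U$ and $V$. It vanishes exactly when the hyperplanes $U\cdot z=0$ and $V\cdot z=0$ have a common point on $\Ci$. The normalised height of \cite{Phi95} is
\[
h_2(\Ci)=\sum_v\lambda_v\log M_v(\Phi).
\]

\subsection{Rank and genus}\label{S:rank}
The hypotheses of Theorem~\ref{T:CVV} enter through two standard facts. We write $\pi_1,\dots,\pi_N\colon\Ci\to E$ for the projections.

\smallskip
(R) \emph{If $E$ has no CM and $P$ has rank at most one, then any two coordinates of $P$ are linearly dependent over $\Z$.}

Indeed, they form a point of a proper algebraic subgroup of $E^2$. Such a subgroup is killed by a non-zero homomorphism $E^2\to E$, and $\operatorname{End}(E)=\Z$.

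\smallskip
(G) \emph{If $\Ci$ has genus at least $2$, then, after renumbering the factors, $a\pi_1+b\pi_2$ is non-constant for every $(a,b)\in\Z^2\setminus\{0\}$.}

Indeed, we may take $\pi_1$ non-constant. Suppose that for each $i\ge2$ some non-trivial combination $a_i\pi_1+b_i\pi_i$ is constant. Then all $b_i$ are non-zero, so these $N-1$ equations place $\Ci$ in a translate of an algebraic subgroup of dimension one. Hence $\Ci$ has genus $1$, a contradiction.

\section{Standard estimates for heights}\label{S:estimates}

\subsection{The constants}
Let $\Delta=-16(4A^3+27B^2)$ and $j=-(48A)^3/\Delta$, and put $\delta=\frac14(h(\Delta)+h_\infty(j))$. If $A,B\in\Z$, put also
\[
\ell=\tfrac12\log(|A|+|B|+3),\qquad w=\log\max(1,|A|^{1/2},|B|^{1/3}).
\]
Table~\ref{table} gives the constants of \cite{CVV19} together with our $\gamma(E)$. We prove Theorem~\ref{T:CVV} for both columns.

\begin{table}[ht]
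\caption{}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $E$ over $\Qbar$ & $E$ over $\Q$\\
\hline
$c_1(E)$ & $\delta+\frac{h(j)}8+\frac{h(A)+h(B)}2+3.724$ & $\min\bigl(\delta+\frac{h(j)}8+\ell+2.919,\ 3w+4.709\bigr)$\\
\hline
$c_2(E)$ & $\delta+\frac{h(A)+h(B)}2+4.015$ & $\min\bigl(\delta+\ell+3.21,\ \frac32w+2.427\bigr)$\\
\hline
$\gamma(E)$ & \multicolumn{2}{c|}{$\delta+\frac{h(j)}8+3.21$}\\
\hline
\end{tabular}
\end{table}

In our normalisation, which is three times Silverman's, \cite[Theorem 1.1]{Sil90} states that
\[
-\delta-\tfrac18h(j)-2.919\le\hat h(Q)-\tfrac32h(x(Q))\le\delta+3.21\qquad\text{for all }Q\in E.
\]
In particular
\begin{equation}\label{E:silverman}
\bigl|\hat h(Q)-\tfrac32h(x(Q))\bigr|\le\gamma(E).
\end{equation}

To compare our bound with that of Theorem~\ref{T:CVV} we need
\begin{equation}\label{E:gamma}
\gamma(E)\le c_1(E)+3.
\end{equation}
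This is clear from the table unless $c_1(E)=3w+4.709$. In that case
\[
h(j)\le\log\max(|\Delta|,|48A|^3)=4\delta\le6w+3\log48,
\]
so $\gamma(E)\le\frac32\delta+3.21\le\frac94w+7.57$, and \eqref{E:gamma} holds again.

\subsection{Hyperplane sections}
The next lemma is well known, being the easiest case of the intersection estimates of \cite{Phi95} and \cite{BGS94}. We include the usual proof.

\begin{lem}\label{L:hyperplane}
Let $\Ci\subseteq\PP_m$ be an irreducible curve of degree $d$, not contained in the hyperplane $L\cdot z=0$. Then $\Ci$ has at most $d$ points $Q$ on this hyperplane, and
\[
\sum_Qh_2(Q)\le h_2(\Ci)+d\,h_2(L).
\]
In particular $\Ci$ has a point $Q$ with $0\le h_2(Q)\le h_2(\Ci)$.
\end{lem}

\begin{proof}
The form $\Phi(L,V)$ has degree $d$. Up to a non-zero constant it is a product of the linear forms $Q\cdot V$, each occurring at least once. By the product formula, $\sum_Qh_2(Q)\le\sum_v\lambda_v\log M_v(\Phi(L,\cdot))$. So it suffices to show that
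\[
M_v(\Phi(L,\cdot))\le\|L\|_v^d\,M_v(\Phi).
\]
For finite $v$ this is the ultrametric inequality. For archimedean $v$ we may assume, by scaling and a unitary change of $U$, that $L=(1,0,\dots,0)$. The coefficient of $U_0^d$ in $\Phi(U,V)$ is then $\Phi(L,V)$, so Jensen's formula gives
\[
\log|\Phi(L,V)|+d\log|U_0|\le\int_0^1\log|\Phi(e^{2\pi i\theta}U_0,U_1,\dots,U_m,V)|\,d\theta.
\]
Integration over $(U,V)\in\Sph^2$ proves the claim. For the last assertion, use a coordinate hyperplane not containing $\Ci$.
\end{proof}

\section{The main result and its consequences}\label{S:results}

We postpone the proof of the following theorem to Section~\ref{S:proof}.

\begin{thm}\label{T:main}
Suppose that $E$ has no CM. Let $\Ci\subseteq E^N$ be an irreducible curve of genus at least $2$ and degree $d$. Then every $P\in\Ci$ of rank at most one satisfies
\[
\hat h(P)\le12Nd\,\bigl(h_2(\Ci)+2\gamma(E)d\bigr).
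\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:CVV}]
By \eqref{E:gamma} we have $144\gamma(E)\le72(6+2c_1(E))\le C_2(E)$. As $h_2(\Ci)\ge0$, Theorem~\ref{T:main} gives
\[
\hat h(P)\le\frac N6\bigl(72\,h_2(\Ci)d+144\gamma(E)d^2\bigr)\le\frac N6\bigl(C_1h_2(\Ci)d+C_2(E)d^2\bigr).
\]
This implies the bound for $N=2$. It also implies the general one, because $N/6\le2\cdot3^{N-2}N!\,d$ and the remaining terms are non-negative.
\end{proof}

\begin{remark}
The absence of CM is used only in (R). Hence the bound of Theorem~\ref{T:main} holds for every $E$ as soon as any two coordinates of $P$ are linearly dependent over $\Z$. In particular it holds on $\Ci(k)$ whenever $E$ and $\Ci$ are defined over a number field $k$ and $E(k)$ has rank at most one.
\end{remark}

\section{The proof of the main theorem}\label{S:proof}

\subsection{A lemma on polynomials in two variables}
The key step bounds the roots of $F(s,T)$, for every $s$, by the roots of $F(S,t)$ for $t$ of small height. It is a familiar idea that averages over points of small height compute Mahler measures. The closest result known to us is \cite[Theorems 1 and 4]{PST12}, where equidistribution is used to bound a dynamical height on $\PP_1$ in terms of its limit along small points. Here we average over the solutions of $t^p=D$, for which the limit is immediate.

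\begin{lem}\label{L:key}
Let $F\in\Qbar[S,T]$ be irreducible, of degree $n\ge1$ in $S$ and of positive degree in $T$. Suppose that, for all but finitely many $t$ with $h(t)\le\frac12$, the heights of the $n$ roots of $F(S,t)$ add up to at most $K$. Then every solution of $F(s,\tau)=0$ satisfies
\[
h(\tau)\le K+n\,(h(s)+\log2).
\]
\end{lem}

\begin{proof}
Write $F=\sum_{i=0}^na_i(T)S^i$. As $F$ is irreducible, $F(s,T)$ is not zero, and we scale $F$ so that
\[
F(s,T)=(T-\tau_1)\cdots(T-\tau_r),\qquad\tau_1=\tau.
\]
For the same reason the $a_i$ are coprime, so $\sum_ia_ib_i=1$ for some $b_i\in\Qbar[T]$. Fix an integer $D\ge2$ such that $D\tau$ and the coefficients of all $Db_i$ are algebraic integers.

Let $p$ be a large integer and let $t^p=D$. The height $h(t)=(\log D)/p$ is positive and tends to $0$, so for large $p$ the hypothesis applies to $t$, and $a_n(t)\neq0$. Write
\[
F(S,t)=a_n(t)\prod_{i=1}^n(S-\sigma_i),\qquad\mu_v=|a_n(t)|_v\prod_{i=1}^n\max(1,|\sigma_i|_v).
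\]
By the product formula, $\sum_v\lambda_v\log\mu_v=\sum_ih(\sigma_i)\le K$.

If $|D|_v=1$, then $v$ is finite and $|b_i(t)|_v\le1$ for all $i$, so $1\le\max_i|a_i(t)|_v\le\mu_v$. We may therefore drop these places from the sum. At the other places we use
\[
|F(s,t)|_v=|a_n(t)|_v\prod_i|s-\sigma_i|_v\le\mu_v\,\bigl(\varepsilon_v\max(1,|s|_v)\bigr)^n,
\]
where $\varepsilon_v=2$ for archimedean $v$ and $\varepsilon_v=1$ otherwise. This gives
\[
\sum_{|D|_v\ne1}\lambda_v\log|F(s,t)|_v\le K+n\,(h(s)+\log2).
\]
Now average over the $p$ choices of $t$. Since $\prod_t(\tau_i-t)=\tau_i^p-D$, we get
\[
\sum_{i=1}^r\ \sum_{|D|_v\ne1}\lambda_v\,\frac{\log|\tau_i^p-D|_v}p\le K+n\,(h(s)+\log2).
\]
We compute the left-hand side in $\Q(\tau_1,\dots,\tau_r)$, so that it has a fixed finite set of terms, and let $p\to\infty$. Each fraction tends to $\log\max(1,|\tau_i|_v)$. This is clear if $|\tau_i|_v>1$. Otherwise $|\tau_i^p|_v$ tends to $0$ or equals $1$, while $|D|_v\ne0,1$, so $\log|\tau_i^p-D|_v$ is bounded for large $p$.

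All the limits are non-negative. Those with $i=1$ contribute $h(\tau)$, because $|\tau|_v\le1$ whenever $|D|_v=1$.
\end{proof}

\subsection{Reversing a height inequality}
The following proposition may be compared with the explicit quasi-equivalence of heights in \cite{Hab17}. It is one-sided and does not aim at the best coefficient of $h(f(P))$, but it requires no equation for $f$.

\begin{propo}\label{P:reverse}
Let $\Ci\subseteq\PP_m$ be an irreducible curve of degree $d$. Let $f\colon\Ci\to\PP_1$ be a non-constant morphism, and let $\alpha,\beta\ge0$ be such that
\[
h(f(Q))\le\alpha\,h_2(Q)+\beta\qquad\text{for all }Q\in\Ci.
\]
Let $g$ be a quotient of two coordinates, say $z_1/z_0$, which is non-constant on $\Ci$. Then every $P\in\Ci$ with $z_0(P)\ne0$ satisfies
\[
h(g(P))\le d\,h(f(P))+\alpha\,h_2(\Ci)+d\,(\alpha+\beta+1).
\]
\end{propo}

\begin{proof}
Replacing $f$ by $1/f$ changes no height, so we may assume that $f(P)\ne\infty$. On the open set where $f\ne\infty$ and $z_0\ne0$, the map $(f,g)$ takes its values in an irreducible plane curve $F(S,T)=0$, and misses only finitely many of its points. As $f$ and $g$ are non-constant, $F$ involves both variables. Let $n$ be its degree in $S$.

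For all but finitely many $t$, the polynomial $F(S,t)$ has $n$ distinct roots, and each of them is a value $f(Q)$ at a point $Q\in\Ci$ of the hyperplane $z_1=tz_0$. This hyperplane does not contain $\Ci$. If $h(t)\le\frac12$, its height is $h_2(1:t)\le h(t)+\frac12\log2\le1$. By Lemma~\ref{L:hyperplane} we have $n\le d$, and the heights of the roots add up to at most
\[
K=\alpha\,(h_2(\Ci)+d)+d\beta.
\]
Now apply Lemma~\ref{L:key} to $(s,\tau)=(f(P),g(P))$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $q=\frac23\hat h$ and $c=\frac23\gamma(E)\ge2$, so that \eqref{E:silverman} reads
\begin{equation}\label{E:q}
|q(Q)-h(x(Q))|\le c\qquad\text{for all }Q\in E.
\end{equation}
Let $\eta=\max_iq(P_i)$. Since $\hat h(P)\le\frac32N\eta$, it is enough to show that
\begin{equation}\label{E:goal}
\eta\le8d\,h_2(\Ci)+24cd^2.
\end{equation}

Number the factors as in (G). By (R), exchanging the first two if necessary, we have $P_2=\xi P_1$ in $E(\Qbar)\otimes\Q$ for a rational $\xi$ with $|\xi|\le1$. Dirichlet's approximation theorem provides integers $a,b$ with $1\le b\le\sqrt{2d}$ and $|a+b\xi|\le1/\sqrt{2d}$. Then $|a|<b+1$, so $|a|\le b$ and
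\[
a^2+b^2\le4d,\qquad q(aP_1+bP_2)=(a+b\xi)^2q(P_1)\le\frac{\eta}{2d}.
\]

By (G), the morphism $f(Q)=x(aQ_1+bQ_2)$ is non-constant on $\Ci$. By \eqref{E:q} we have $h(f(P))\le\eta/(2d)+c$. For every $Q\in\Ci$, the Cauchy--Schwarz inequality, \eqref{E:q} and \eqref{E:segre} give
\[
h(f(Q))\le(a^2+b^2)\bigl(q(Q_1)+q(Q_2)\bigr)+c\le4d\,h_2(Q)+(8d+1)c.
\]

Choose $i$ with $q(P_i)=\eta$. We may assume that $\eta>0$, so $P_i\ne O$. If $\pi_i$ is constant, then a point $Q\in\Ci$ with $h_2(Q)\le h_2(\Ci)$ has $Q_i=P_i$, so $\eta\le h_2(\Ci)+c$ and \eqref{E:goal} holds.

Otherwise $g=x\circ\pi_i$ is non-constant. Choosing in every other factor $\PP_2$ a coordinate which does not vanish at $P$, we write $g$ as a quotient of two Segre coordinates whose denominator does not vanish at $P$. Proposition~\ref{P:reverse}, with $\alpha=4d$ and $\beta=(8d+1)c$, yields
\begin{align*}
\eta\le h(g(P))+c&\le\frac\eta2+4d\,h_2(\Ci)+(8d^2+2d+1)c+4d^2+d\\
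&\le\frac\eta2+4d\,h_2(\Ci)+12cd^2,
\end{align*}
where the last step uses $c\ge2$ and $d\ge2$. This proves \eqref{E:goal}.
\end{proof}

\begin{thebibliography}{BMZ99}

\bibitem[BMZ99]{BMZ99}
E.~Bombieri, D.~Masser and U.~Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), no.~20, 1119--1140.

\bibitem[BGS94]{BGS94}
J.-B.~Bost, H.~Gillet and C.~Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

\bibitem[CVV19]{CVV19}
S.~Checcoli, F.~Veneziano and E.~Viada, \emph{The explicit Mordell Conjecture for families of curves} (with an appendix by M.~Stoll), Forum Math. Sigma \textbf{7} (2019), e31; arXiv:1602.04097.

\bibitem[Dem66]{Dem66}
V.~A.~Demjanenko, \emph{Rational points of a class of algebraic curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30} (1966), 1373--1396.

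\bibitem[Fal83]{Fal83}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Hab17]{Hab17}
P.~Habegger, \emph{Quasi-equivalence of heights and Runge's theorem}, in: Number Theory -- Diophantine Problems, Uniform Distribution and Applications, Springer, 2017; arXiv:1608.04206.

\bibitem[Man69]{Man69}
Ju.~I.~Manin, \emph{The $p$-torsion of elliptic curves is uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 459--465.

\bibitem[PST12]{PST12}
C.~Petsche, L.~Szpiro and T.~J.~Tucker, \emph{A dynamical pairing between two rational maps}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1687--1710; arXiv:0911.1875.

\bibitem[Phi95]{Phi95}
P.~Philippon, \emph{Sur des hauteurs alternatives. III}, J. Math. Pures Appl. (9) \textbf{74} (1995), 345--365.

\bibitem[Phi12]{Phi12}
P.~Philippon, \emph{Sur une question d'orthogonalit\'e dans les puissances de courbes elliptiques}, preprint (2012), hal-00801376.

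\bibitem[Sil90]{Sil90}
J.~H.~Silverman, \emph{The difference between the Weil height and the canonical height on elliptic curves}, Math. Comp. \textbf{55} (1990), 723--743.

\bibitem[VV21]{VV21}
F.~Veneziano and E.~Viada, \emph{Explicit height bounds for $K$-rational points on transverse curves in powers of elliptic curves}, Pacific J. Math. \textbf{315} (2021), 477--503; arXiv:2006.02538.

\bibitem[Via03]{Via03}
E.~Viada, \emph{The intersection of a curve with algebraic subgroups in a product of elliptic curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 47--75.

\bibitem[Via18]{Via18}
E.~Viada, \emph{An explicit Manin--Dem'janenko theorem in elliptic curves}, Canad. J. Math. \textbf{70} (2018), 1173--1200; arXiv:1609.04615.

\bibitem[Zha95]{Zha95}
S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

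\end{document}
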